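\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Eex}{E_{\mathrm{ex}}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{A Short Derivation of the Zero-Rate Exponent\\of Mismatched Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the mismatched reliability function of a discrete memoryless channel tends to the expurgated exponent as the rate tends to zero. Bondaschi, Guill\'en i F\`abregas and Dalai proved this for balanced channel-metric pairs, using a symmetric subcode obtained from Ramsey's theorem and a lemma of Koml\'os. Our proof uses a single pair of codewords, found by maximizing a sum of Gaussians centered at the codewords. It does not need the balance assumption.
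\end{abstract}

\section{Introduction}

Let $W(y|x)$ be the transition law of a discrete memoryless channel whose alphabets $\X$ and $\Y$ are finite. A code of blocklength $n$ is a list of codewords $\bx_1,\dots,\bx_M\in\X^n$, and its rate is $(\log M)/n$, with natural logarithms throughout. The receiver is given a \emph{decoding metric} $q:\X\times\Y\to[0,\infty)$. Both $W$ and $q$ extend to sequences as products over the coordinates,
\begin{equation}
W^n(\by|\bx)=\prod_{c=1}^n W(y_c|x_c),\quad
q^n(\bx,\by)=\prod_{c=1}^n q(x_c,y_c).
\end{equation}
On observing $\by$, the decoder outputs a message $m$ that maximizes $q^n(\bx_m,\by)$. The choice $q(x,y)=W(y|x)$ gives maximum likelihood decoding; the general, \emph{mismatched}, case is surveyed in \cite{survey}. We adopt the two standing assumptions of \cite{bgd}: the decoder chooses uniformly among the maximizers, and
\begin{equation}
\label{Support}
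q(x,y)>0\quad\text{whenever}\quad W(y|x)>0.
\end{equation}

Write $P_{e,m}$ for the probability of error given message $m$, and $P_e$ for its average over the messages. If $P_e^q(R,n)$ denotes the least value of $P_e$ among codes of blocklength $n$ and rate $R$ or more, the \emph{reliability function} is
\begin{equation}
E^q(R)\triangleq\limsup_{n\to\infty}-\frac1n\log P_e^q(R,n).
\end{equation}
It is nonincreasing, and our subject is its limit $E^q(0^+)$ as $R$ decreases to zero.

For $a,b\in\X$, let $\Y_{a,b}\triangleq\{y:W(y|a)q(b,y)>0\}$ and
\begin{equation}
\label{Mu}
\mu_{a,b}(s)\triangleq-\log\sum_{y\in\Y_{a,b}}W(y|a)
\bigg(\frac{q(b,y)}{q(a,y)}\bigg)^{\!s}.
\end{equation}
Scarlett \emph{et al.} \cite{scarlett} extended Gallager's expurgated bound \cite{gallager} to mismatched decoding. Their result implies that $E^q(0^+)$ is at least\footnote{We set $\mu_{a,b}=+\infty$ if $\Y_{a,b}$ is empty, and $0\cdot\infty=0$. In \cite{bgd} the sum in \eqref{Mu} runs over all $y$ with $q(a,y)q(b,y)>0$. By \eqref{Support}, this only adds terms equal to zero.}
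\begin{equation}
\label{Eex}
\Eex\triangleq\sup_{Q\in\mathcal{P}(\X)}\,\sup_{s\ge0}\,
\sum_{a,b}Q(a)Q(b)\mu_{a,b}(s),
\end{equation}
where $\mathcal{P}(\X)$ is the set of distributions on $\X$.

The converse is harder, because the best $s$ varies from one ordered pair of codewords to another, which prevents a direct use of Plotkin's averaging. For maximum likelihood decoding, Berlekamp overcame this by repeatedly splitting and concatenating codes \cite[Part II]{sgb}. Blinovsky \cite{blinovsky} later proposed to extract a subcode with nearly equal and nearly symmetric joint types, using a Ramsey-theoretic result of Koml\'os \cite{komlos}; Bondaschi and Dalai \cite{bd} give a complete account. Following that route, Bondaschi, Guill\'en i F\`abregas and Dalai proved that $E^q(0^+)=\Eex$ for the channel-metric pairs they call \emph{balanced} \cite[Th.~4]{bgd}, and obtained a possibly larger upper bound for unbalanced pairs \cite[Th.~5]{bgd}. Somekh-Baruch \cite{sb} recovered their equality from a bound valid at all rates, which also relies on Koml\'os' result and on balance.

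In this paper we prove $E^q(0^+)=\Eex$ from first principles, for every channel and metric satisfying \eqref{Support}. The converse has two steps. First, a large code contains two codewords whose joint type is close to a mixture of product distributions $Q(a)Q(b)$. This follows from the second-order condition at the maximum of one explicit function, and it takes the place of Ramsey's theorem, Koml\'os' lemma and the Plotkin count. Second, we bound the probability of confusing those two codewords. Since there is only one pair, we never need to bound or compare the optimal values of $s$ for different pairs, which is the purpose of \cite[Lemmas 6 and 7]{bgd} and the reason for the balance assumption.

Section II collects the elementary properties of $\Eex$, including its achievability. Section III treats two codewords. In Section IV we find the pair and deduce the theorem.

\section{Mismatched expurgated exponent}

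For $\bx,\bx'\in\X^n$, let $\pi(\bx,\bx')$ be the probability, when $\bx$ is sent, that $q^n(\bx',\by)\ge q^n(\bx,\by)$. Put
\begin{equation}
d_{a,b}(y)\triangleq\log\frac{q(a,y)}{q(b,y)},\qquad
D(\by)\triangleq\sum_{c=1}^n d_{x_c,x'_c}(y_c),
\end{equation}
for $y\in\Y_{a,b}$ and $\by\in\Y_{\bx,\bx'}\triangleq\prod_c\Y_{x_c,x'_c}$. By \eqref{Support}, these numbers are finite, and every output contributing to $\pi(\bx,\bx')$ lies in $\Y_{\bx,\bx'}$. Thus
\begin{equation}
\label{Pi}
\pi(\bx,\bx')=\sum_{\by\in\Y_{\bx,\bx'}:\,D(\by)\le0}W^n(\by|\bx).
\end{equation}

Let $h_{a,b}\triangleq\mu_{a,b}+\mu_{b,a}$. Since $\mu_{a,a}=0$, taking $Q$ uniform on $\{a,b\}$ in \eqref{Eex} shows that
\begin{equation}
\label{TwoLetters}
h_{a,b}(s)\le4\Eex\qquad\text{for all }s\ge0.
\end{equation}
When $\Y_{a,b}$ is nonempty, we also define
\begin{align}
\alpha_{a,b}&\triangleq\min_{y\in\Y_{a,b}}d_{a,b}(y),\\
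\beta_{a,b}&\triangleq-\log\sum_{y\in\Y_{a,b}:\,d_{a,b}(y)=\alpha_{a,b}}W(y|a).
\end{align}

\begin{lem}
\label{AsymptoteLemma}
Suppose that $\Eex<\infty$. Then, for all $a,b\in\X$, the set $\Y_{a,b}$ is nonempty,
\begin{equation}
\label{Asymptote}
\mu_{a,b}(s)=s\alpha_{a,b}+\beta_{a,b}+o(1)\quad\text{as }s\to\infty,
\end{equation}
and
\begin{equation}
\label{Slopes}
\alpha_{a,b}+\alpha_{b,a}\le0.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{TwoLetters}, $\mu_{a,b}$ is finite, so $\Y_{a,b}$ is nonempty. As $s\to\infty$,
\begin{equation*}
e^{s\alpha_{a,b}-\mu_{a,b}(s)}
=\sum_{y\in\Y_{a,b}}W(y|a)e^{-s(d_{a,b}(y)-\alpha_{a,b})}
\to e^{-\beta_{a,b}},
\end{equation*}
which is \eqref{Asymptote}. Inserting \eqref{Asymptote} in \eqref{TwoLetters} gives \eqref{Slopes}.
\end{proof}

Inequality \eqref{Slopes} is the criterion found in \cite[Th.~1]{bgd} for the zero-error capacity of our decoder to vanish. The pair $(W,q)$ is balanced if \eqref{Slopes} holds for all $a,b$ and, in each case of equality, $q(a,y)/q(b,y)$ is constant on $\Y_{a,b}\cup\Y_{b,a}$. Neither notion enters our proofs.

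The next lemma plays no part in the converse. Its first statement is the known achievability result \cite{scarlett}, for which we include a standard deletion argument.

\begin{lem}
\label{DirectLemma}
For every channel and metric satisfying \eqref{Support}:
\begin{enumerate}
\item $E^q(0^+)\ge\Eex$;
\item the supremum over $Q$ in \eqref{Eex} is attained.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $Q$, $s\ge0$ and a real $\theta<\sum_{a,b}Q(a)Q(b)\mu_{a,b}(s)$. Call $(\bx,\bx')$ \emph{bad} if $\sum_c\mu_{x_c,x'_c}(s)\le n\theta$. Bounding the indicator of $D\le0$ in \eqref{Pi} by $e^{-sD}$ shows that $\pi(\bx,\bx')\le e^{-n\theta}$ for every pair that is not bad. If all symbols are drawn independently from $Q$, a pair is bad with probability at most $e^{-n\rho}$ for some $\rho>0$. This is Chernoff's bound, applied after replacing any infinite $\mu_{a,b}(s)$ by a large constant.

Take $0<R<\rho$ and $M=\lceil e^{nR}\rceil$, and draw $2M$ words. For large $n$, the expected number of bad ordered pairs is at most $4M^2e^{-n\rho}\le M$. In some realization we can therefore delete $M$ words and leave no bad pair. The remaining code has $P_e\le Me^{-n\theta}$ by the union bound, so $E^q(R)\ge\theta-R$. This proves the first statement.

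If some $h_{a,b}$ is not bounded above, the uniform distribution on $\{a,b\}$ attains $\Eex=\infty$. Otherwise, write the sum in \eqref{Eex} as $\frac12\sum_{a,b}Q(a)Q(b)h_{a,b}(s)$. Choose a maximizing sequence $(Q_k,s_k)$ along which $Q_k\to Q$ and each $h_{a,b}(s_k)$ converges in $[-\infty,\infty)$. The terms with $Q(a)Q(b)=0$ have upper limit at most zero, and the others keep their limits when $Q_k$ is replaced by $Q$. Hence $Q$ attains the supremum.
\end{proof}

\section{Lower bound on the pairwise probability of error}

For a distribution $P$ on $\X^2$, write
\begin{equation}
\mu_P(s)\triangleq\sum_{a,b}P(a,b)\mu_{a,b}(s),
\end{equation}
and define $\alpha_P$ and $\beta_P$ likewise. We call $P$ \emph{symmetric} if $P(a,b)=P(b,a)$ for all $a,b$. The \emph{joint type} of $\bx$ and $\bx'$ assigns to $(a,b)$ the fraction of coordinates $c$ with $(x_c,x'_c)=(a,b)$.

The following theorem corresponds to \cite[Cor.~2]{bgd}. Its main case is the tilting argument of Shannon, Gallager and Berlekamp \cite[Part I]{sgb}. Because we state it for a convergent sequence of joint types, the tilt can be chosen independently of $n$, and no estimate has to be uniform in $s$.

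\begin{thm}
\label{PairThm}
Suppose that $\Eex<\infty$. For each $n$ in an infinite set of blocklengths, let $\bx,\bx'\in\X^n$ be two words with joint type $P_n$. If $P_n$ converges to a symmetric distribution $P$, then
\begin{equation}
\label{PairBound}
\limsup_{n}-\frac1n\log\max\{\pi(\bx,\bx'),\pi(\bx',\bx)\}
\le\sup_{s\ge0}\mu_P(s).
\end{equation}
\end{thm}
\begin{proof}
Denote the left-hand side by $\Lambda$. Exchanging the two words replaces $P_n$ by its transpose $P_n^\T$, and $\alpha_{P_n}+\alpha_{P_n^\T}\le0$ by \eqref{Slopes}. We may thus order the words, for each $n$, so that
\begin{equation}
\label{Order}
\alpha_{P_n}\le0.
\end{equation}
Since $P$ is symmetric, we still have $P_n\to P$. The function $\mu_P$ is smooth. Let $\mathcal{S}\triangleq\{s\ge0:\mu_P'(s)<0\}$.

Suppose first that $\mathcal{S}$ is empty. Then $\mu_P$ is nondecreasing, so \eqref{Asymptote} gives $\alpha_P\ge0$ and hence $\sup_{s\ge0}\mu_P(s)\ge\beta_P$. When $\bx$ is sent, with probability $e^{-n\beta_{P_n}}$ every output symbol $y_c$ is a minimizer of $d_{x_c,x'_c}$ on $\Y_{x_c,x'_c}$. On this event $D(\by)=n\alpha_{P_n}\le0$ by \eqref{Order}. Therefore $\pi(\bx,\bx')\ge e^{-n\beta_{P_n}}$, and $\Lambda\le\beta_P$ as required.

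Suppose now that $\mathcal{S}$ is nonempty. Fix $s\in\mathcal{S}$ and $0<\varepsilon<-\mu_P'(s)$. By \eqref{Mu},
\begin{equation}
V_{a,b}(y)\triangleq W(y|a)\,e^{\mu_{a,b}(s)-s\,d_{a,b}(y)}
\end{equation}
is a distribution on $\Y_{a,b}$ under which $d_{a,b}$ has mean $\mu'_{a,b}(s)$. Under $V^n(\by)\triangleq\prod_cV_{x_c,x'_c}(y_c)$, the sum $D$ has mean $n\mu'_{P_n}(s)$ and variance $O(n)$. As $\mu'_{P_n}(s)\to\mu'_P(s)$, Chebyshev's inequality gives $V^n(\mathcal{T}_n)\to1$ for
\begin{equation}
\mathcal{T}_n\triangleq\big\{\by\in\Y_{\bx,\bx'}:
|D(\by)-n\mu_P'(s)|\le n\varepsilon\big\}.
\end{equation}
Since $D<0$ on $\mathcal{T}_n$, equation \eqref{Pi} yields
\begin{align}
\pi(\bx,\bx')&\ge\sum_{\by\in\mathcal{T}_n}V^n(\by)\,
e^{-n\mu_{P_n}(s)+sD(\by)}\notag\\
&\ge V^n(\mathcal{T}_n)\,e^{-n[\mu_{P_n}(s)-s\mu_P'(s)+s\varepsilon]}.
\end{align}
Letting $n\to\infty$ and then $\varepsilon\to0$, we get $\Lambda\le\mu_P(s)-s\mu_P'(s)$. Finally, let $s$ tend to $s_0\triangleq\inf\mathcal{S}$ within $\mathcal{S}$. Either $s_0=0$ or, by continuity, $\mu_P'(s_0)=0$. In both cases $\Lambda\le\mu_P(s_0)$.
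\end{proof}

\section{Upper bound on the zero-rate exponent}

Any distribution of the form
\begin{equation}
\label{Mixture}
\bar P(a,b)=\frac1n\sum_{c=1}^nQ_c(a)Q_c(b),\qquad Q_c\in\mathcal{P}(\X),
\end{equation}
is symmetric and, by definition \eqref{Eex}, satisfies $\mu_{\bar P}(s)\le\Eex$ for all $s\ge0$. In view of Theorem~\ref{PairThm}, it is enough to find two codewords whose joint type is close to such a $\bar P$.

The idea is as follows. If two codewords are drawn independently from any distribution on the code, their \emph{expected} joint type has the form \eqref{Mixture}. We need a distribution under which the joint type stays near its expectation, and the two draws are often different messages. Gaussian weights around a point where the code is densest have both properties.

In qualitative form, the lemma below is essentially the generalized Plotkin bound of Wang, Budkuley, Bogdanov and Jaggi \cite{wbbj}, which they proved with Ramsey's theorem; see also \cite{zbj}. The use of Gaussian weights to reduce the covariance of a distribution comes from Eldan's stochastic localization \cite{eldan}, particularly as presented by El Alaoui and Montanari \cite{em}. In those works the center of the weights is random. We choose it by maximization, which bounds the covariance and the largest weight at once.

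\begin{lem}
\label{GaussLemma}
Let $\bx_1,\dots,\bx_M\in\X^n$, with $M\ge3$. There are indices $m\ne m'$ and a distribution $\bar P$ of the form \eqref{Mixture} such that the joint type $P_{m,m'}$ of $\bx_m$ and $\bx_{m'}$ satisfies
\begin{equation}
\label{Close}
\sum_{a,b}\big(P_{m,m'}(a,b)-\bar P(a,b)\big)^2\le\frac{2|\X|}{\log(M/2)}.
\end{equation}
\end{lem}
\begin{proof}
We use the entrywise inner product $\langle\cdot,\cdot\rangle$ of matrices and its norm $\|\cdot\|$. Let $U_m$ be the $n\times|\X|$ matrix whose entry $(c,a)$ is $1/\sqrt n$ if $x_{m,c}=a$, and $0$ otherwise. Then
\begin{equation}
\|U_m\|=1,\qquad P_{m,m'}=U_m^\T U_{m'}.
\end{equation}
Put $\lambda\triangleq\log(M/2)>0$ and, for real $n\times|\X|$ matrices $A$,
\begin{equation}
F(A)\triangleq\sum_{m=1}^Me^{-\lambda\|U_m-A\|^2}.
\end{equation}
This function is positive, continuous and vanishes at infinity, so it has a maximizer $Z$. Since $F(Z)\ge F(0)=2$, the probabilities
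\begin{equation}
p(m)\triangleq e^{-\lambda\|U_m-Z\|^2}/F(Z)
\end{equation}
are all at most $1/2$. Draw $m$ and $m'$ independently from $p$, so that $m\ne m'$ with probability at least $1/2$, and write $U=U_m$ and $U'=U_{m'}$.

For any matrix $H$ and real $t$, expanding the squares in the inequality $F(Z+tH)\le F(Z)$ gives
\begin{equation}
\EE\,e^{2\lambda t\langle U-Z,H\rangle}\le e^{\lambda t^2\|H\|^2}.
\end{equation}
Comparing the terms of order $t$, and then those of order $t^2$, as $t\to0$, we find
\begin{equation}
\label{Moments}
\EE\,U=Z,\qquad
\EE\big[\langle U-Z,H\rangle^2\big]\le\frac{\|H\|^2}{2\lambda}.
\end{equation}
The first relation says that the entry $(c,a)$ of $Z$ is $Q_c(a)/\sqrt n$, where $Q_c$ is the law of $x_{m,c}$. Hence $\|Z\|\le1$, and $\bar P\triangleq Z^\T Z$ has the form \eqref{Mixture}.

For a fixed matrix $A$, the entry $(a,b)$ of $(U-Z)^\T A$ equals $\langle U-Z,H\rangle$, where column $a$ of $H$ is column $b$ of $A$ and the other columns are zero. Summing the second relation in \eqref{Moments} over $(a,b)$, we obtain
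\begin{equation}
\label{Columns}
\EE\,\|(U-Z)^\T A\|^2\le\frac{|\X|\,\|A\|^2}{2\lambda}.
\end{equation}
Now write
\begin{equation}
P_{m,m'}-\bar P=(U-Z)^\T U'+\big((U'-Z)^\T Z\big)^\T.
\end{equation}
Given $U'$, the first term has mean zero and the second is constant, so their mean squared norms add. Each of these is at most $|\X|/(2\lambda)$ by \eqref{Columns}, used with $A=U'$ (conditionally on $U'$) and with $A=Z$. Therefore
\begin{equation}
\EE\,\|P_{m,m'}-\bar P\|^2\le|\X|/\lambda.
\end{equation}
Conditioning on $m\ne m'$ at most doubles this expectation, so some pair of distinct indices satisfies \eqref{Close}.
\end{proof}

We can now prove the main result. For balanced pairs it is \cite[Th.~4]{bgd}.

\begin{thm}
\label{MainThm}
For every channel and metric satisfying \eqref{Support}, with ties broken uniformly,
\begin{equation}
E^q(0^+)=\max_{Q\in\mathcal{P}(\X)}\,\sup_{s\ge0}\,
\sum_{a,b}Q(a)Q(b)\mu_{a,b}(s),
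\end{equation}
where the two sides may be infinite.
\end{thm}
\begin{proof}
By Lemma~\ref{DirectLemma}, it suffices to show that $E^q(R)\le\Eex$ for every $R>0$, and we may assume that $\Eex<\infty$. Take codes of rate at least $R$, along an infinite set of blocklengths $n$, for which $-\frac1n\log P_e\to E^q(R)$.

In each code, at least half of the messages satisfy $P_{e,m}\le2P_e$. Their number tends to infinity with $n$. Applied to their codewords, Lemma~\ref{GaussLemma} gives two such messages $m\ne m'$, with joint type $P_n$, and a distribution $\bar P_n$ of the form \eqref{Mixture}, with $P_n-\bar P_n\to0$. Pass to a subsequence on which $P_n$ and $\bar P_n$ have a common limit $P$. Each $\bar P_n$ is symmetric and satisfies $\mu_{\bar P_n}(s)\le\Eex$. Taking the limit for each fixed $s\ge0$, we see that $P$ is symmetric and $\sup_{s\ge0}\mu_P(s)\le\Eex$.

Whenever $q^n(\bx_{m'},\by)\ge q^n(\bx_m,\by)$, the decoder outputs $m$ with probability at most $1/2$. Thus $\pi(\bx_m,\bx_{m'})\le2P_{e,m}$, and the same holds with $m$ and $m'$ exchanged. It follows that
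\begin{equation}
P_e\ge\tfrac14\max\{\pi(\bx_m,\bx_{m'}),\pi(\bx_{m'},\bx_m)\}.
\end{equation}
Theorem~\ref{PairThm} now gives $E^q(R)\le\sup_{s\ge0}\mu_P(s)\le\Eex$.
\end{proof}

For unbalanced pairs, Theorem~\ref{MainThm} can strictly improve on the earlier upper bound.

\begin{ex}
Take the typewriter channel of \cite[Ex.~1]{bgd} with crossover probability $1/3$. With rows indexed by the inputs $0,1,2$, the channel and metric are
\begin{equation*}
W=\frac13\begin{pmatrix}2&1&0\\0&2&1\\1&0&2\end{pmatrix},\qquad
q=\frac16\begin{pmatrix}4&2&0\\1&4&1\\2&0&4\end{pmatrix}.
\end{equation*}
Setting $L=\log(9/2)$, we have $h_{0,2}(s)=L$ and
\begin{align*}
h_{0,1}(s)&=L-\log(1+2\cdot8^{-s}),\\
h_{1,2}(s)&=L-\log(1+2^{s-1}).
\end{align*}
By Theorem~\ref{MainThm},
\begin{equation*}
E^q(0^+)=\max_Q\,\sup_{s\ge0}\,\sum_{a<b}Q(a)Q(b)h_{a,b}(s).
\end{equation*}
The bound of \cite[Th.~5]{bgd} replaces $h_{0,1}$ by its limit $L$, and so equals $\max_Q\sum_{a<b}Q(a)Q(b)\sup_{s\ge0}h_{a,b}(s)$. This is strictly larger. Indeed, a distribution $Q$ without full support achieves at most $L/4$, while the bound is at least $(2L+\log3)/9>L/4$. A distribution with full support also falls short, because $h_{0,1}$ approaches its supremum only as $s\to\infty$, and $h_{1,2}$ only as $s\to0$.
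\end{ex}

\begin{rem}
The converse uses the rate only to ensure that $M\to\infty$, so it applies to every sequence of codes whose size tends to infinity, however slowly. Some assumption on ties is necessary. For a noiseless binary channel with a constant metric we have $\Eex=0$, yet a decoder free to choose its own tie-breaking rule need never make an error.
\end{rem}

\end{document}
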